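# A short proof that the Lipschitz and linear numerical indices agree on separable spaces and dual spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez-Hernández proved that the Lipschitz numerical index of a real Banach space equals its numerical index if the space is separable or a dual space. We give a self-contained proof of about one page that treats both cases with one construction. It also yields the recent extension by Choi, Han and Jung. In a separate section we show that the equality fails for some nonseparable real spaces, which answers a question of Wang, Huang and Tan.

## 1. Introduction

Let $X\neq\{0\}$ be a real Banach space with identity operator $I$. A functional $\varphi\in X^*$ *norms* $v\in X$ if $\|\varphi\|=1$ and $\varphi(v)=\|v\|$. For a Lipschitz map $F:X\to X$, let $\|F\|_L$ be its Lipschitz constant. Its *numerical radius* $w(F)$ is the least $c\ge0$ such that
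$$|\varphi(F(a+v)-F(a))|\le c\|v\|\qquad\text{whenever } a,v\in X \text{ and } \varphi \text{ norms } v.$$
For linear maps this is the classical numerical radius. The *numerical index* and the *Lipschitz numerical index* of $X$ are
$$n(X)=\inf\{w(T): T \text{ linear},\ \|T\|=1\},\qquad n_L(X)=\inf\{w(F): F(0)=0,\ \|F\|_L=1\}.$$
Clearly $n_L(X)\le n(X)$. Wang, Huang and Tan [WHT] asked whether equality always holds. They proved it for real lush spaces and for separable real spaces with the Radon–Nikodým property. Our subject is the following result.

**Theorem 1** (Pérez-Hernández [PH, Theorems 2.1 and 3.1]). *If the real Banach space $X$ is separable or is a dual space, then $n_L(X)=n(X)$.*

### Previous proofs

The separable case in [PH] uses Gaussian measures on Banach spaces and the Bogachev–Shkarin theorem on weak Gâteaux differentiability of Gaussian convolutions. The dual case uses the same tools and several more:

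- a separable subspace invariant under the map;
- an ultrafilter derivative;
- two successive invariant means;
- a description of the numerical radius obtained from the Bishop–Phelps–Bollobás and Goldstine theorems.

The strongest result I know is due to Choi, Han and Jung [CHJ]. They replace dual spaces by spaces that are 1-complemented in their biduals, allow any norm-one operator in place of $I$, and prove $n(X^*)\le n_L(X)$. Their treatment uses the theory of abstract numerical ranges from [KMMPQ] and, again, weak Gâteaux derivatives.

### What is new

Section 2 proves Theorem 1 with none of these tools. It needs only Hahn–Banach, Fubini, the fundamental theorem of calculus and weak\* compactness. There are two simplifications.

1. We track the norms $\|I+tF\|_L$ instead of the numerical radius. Upper bounds on these norms survive averaging, differentiation and weak\* limits. The dual case then becomes a routine limit over finite-dimensional subspaces.
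2. We average $F$ over a thin box whose long edge is a segment on which $F$ nearly attains its Lipschitz constant. The derivative of the average is given by an explicit difference formula. That formula proves both that the derivative exists and that its norm is nearly $\|F\|_L$.

Sections 3 and 4 are supplements and are not used in the proof. Section 3 recovers the result of [CHJ]. Section 4 gives a real space with $n_L(X)<n(X)$, which to my knowledge is the first such example.

### Credit

Lemma 2 is a quantitative form of Lumer's formula [Lu], stated for Lipschitz maps in [WHT, Theorem 2.1]. The device of moving one endpoint in its proof also occurs in [PH, Lemma 3.2], following [KMMPQ]. Averaging over an infinite-dimensional box comes from Godefroy and Kalton's proof of their lifting theorem [GK]; see also [J]. Linearizing on finite-dimensional subspaces and passing to a weak\* limit goes back to Lindenstrauss [Li]. Section 2 assumes no result from these papers.

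## 2. Proof of Theorem 1

**Lemma 2.** *For every Lipschitz map $F:X\to X$ and every $t>0$,*
$$1+t\,w(F)\ \le\ \max_\pm\|I\pm tF\|_L\ \le\ 1+t\,w(F)+2t^2\|F\|_L^2 .$$

*Proof.* Let $L=\|F\|_L$. The increment of $I\pm tF$ from $a$ to $a+v$ is
$$u=v\pm t\,(F(a+v)-F(a)).$$
Applying to $u$ any functional that norms $v$, and choosing the favourable sign, gives the first inequality.

For the second, let $\varphi$ norm $u$ instead. Since $\|u-v\|\le tL\|v\|$,
$$
\begin{aligned}
\|u\|&=\varphi(v)\pm t\,\varphi\big(F(a+u)-F(a)\big)\pm t\,\varphi\big(F(a+v)-F(a+u)\big)\\
&\le\|v\|+t\,w(F)\|u\|+t^2L^2\|v\|.
\end{aligned}
$$
Now use $\|u\|\le(1+tL)\|v\|$ and $w(F)\le L$ on the right. ∎

**Lemma 3.** *Let $F:X\to X$ be 1-Lipschitz, let $a,v\in X$, and let $\delta>0$. Let $E\subset X$ be a linear subspace of finite or countable algebraic dimension that contains $v$. Then there is a linear map $T:E\to X$ such that*
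$$\|x+tTx\|\le\|I+tF\|_L\,\|x\|\qquad(x\in E,\ t\in\mathbb R),\tag{1}$$
$$\|Tv-(F(a+v)-F(a))\|\le\delta.\tag{2}$$

*Proof.* Choose vectors $v_0=v,v_1,v_2,\dots$ that span $E$, scaled so that $\sum_{k\ge1}\|v_k\|\le\delta/2$. They need not be linearly independent. Let $s_0,s_1,\dots$ be independent random variables, each uniform on $[0,1]$, and put
$$G(x)=\mathbb E\,F\Big(x+\sum_{j\ge0}s_jv_j\Big),\qquad G_k(x)=\mathbb E\,F\Big(x+\sum_{j\ne k}s_jv_j\Big).$$
These are integrals of continuous $X$-valued functions on a compact cube, and each $G_k$ is 1-Lipschitz. By Fubini's theorem,
$$G(x+hv_k)=\int_h^{1+h}G_k(x+sv_k)\,ds .$$
So the derivative of $G$ at $x$ in the direction $v_k$ exists and equals
$$D_k(x)=G_k(x+v_k)-G_k(x),$$
which is continuous in $x$.

Given $x=\sum_{k=0}^m c_kv_k\in E$, go from $a$ to $a+hx$ in the steps $hc_kv_k$. By continuity of $D_k$, step $k$ changes $G$ by $hc_kD_k(a)+o(h)$. Hence
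$$Tx:=\lim_{h\to0}\frac{G(a+hx)-G(a)}h=\sum_{k=0}^m c_kD_k(a).$$
The limit shows that $T$ is well defined on $E$, and the sum shows that it is linear.

Up to an additive constant, $I+tG$ is an average of translates of $I+tF$. Thus $\|I+tG\|_L\le\|I+tF\|_L$, and differentiating at $a$ gives (1). Finally, $Tv=G_0(a+v)-G_0(a)$, and $\|G_0(x)-F(x)\|\le\delta/2$ for all $x$. This gives (2). ∎

**Proof of Theorem 1.** Let $\|F\|_L=1$ and $\varepsilon>0$. Choose $a,v\in X$ with $\|F(a+v)-F(a)\|>(1-\varepsilon)\|v\|$, and put $\delta=\varepsilon\|v\|$. We claim that some linear $T$ satisfies (1) and (2) with $E=X$. Note that (1) with $t=1$ implies $\|Tx\|\le3\|x\|$.

*If $X$ is separable,* apply Lemma 3 to a dense subspace $E\ni v$ of at most countable dimension, and extend $T$ by continuity.

*If $X$ is a dual space,* Lemma 3 gives a map $T_E$ for each finite-dimensional subspace $E\ni v$. Set $T_Ex=0$ for $x\notin E$, and order the subspaces by inclusion. By the theorems of Banach–Alaoglu and Tychonoff, a subnet of $(T_E)$ converges pointwise, in the weak\* topology, to a map $T:X\to X$. Any two vectors eventually lie in $E$, so $T$ is linear. Closed balls are weak\* closed, so $T$ satisfies (1) and (2). This proves the claim.

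By (2), $\|T\|\ge1-2\varepsilon$. By (1) and Lemma 2, for every $t>0$,
$$1+t\,w(T)\le\max_\pm\|I\pm tT\|\le\max_\pm\|I\pm tF\|_L\le1+t\,w(F)+2t^2 .$$
Hence $w(T)\le w(F)$, and so
$$(1-2\varepsilon)\,n(X)\le n(X)\|T\|\le w(T)\le w(F).$$
Letting $\varepsilon\to0$ and taking the infimum over $F$ gives $n(X)\le n_L(X)$. ∎

## 3. The extension of Choi, Han and Jung

Let $A:X\to Y$ be a norm-one operator between real Banach spaces. By [CHJ, Corollary 2.2(a)], the numerical radius of a Lipschitz map $F:X\to Y$ with respect to $A$ is
$$\nu_A(F)=\lim_{t\to0^+}\frac{\max_\pm\|A\pm tF\|_L-1}{t}.$$
The reader may take this as the definition. Let $n_A$ and $n_{L,A}$ be the infima of $\nu_A$ over the linear maps and the Lipschitz maps of norm one, respectively.

**Corollary 4** ([CHJ]). *We have $n_{A^*}\le n_{L,A}\le n_A$. Moreover, $n_{L,A}=n_A$ if $X$ is separable or $Y$ is 1-complemented in $Y^{**}$.*

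*Proof.* The inequality $n_{L,A}\le n_A$ is trivial. Lemma 3 and its proof hold verbatim for $F:X\to Y$, with (1) replaced by
$$\|Ax+tTx\|\le\|A+tF\|_L\|x\|.$$
Choose $F,a,v,\delta$ as in the proof of Theorem 1. An operator $T:X\to Y$ satisfying this inequality and (2) has $\nu_A(T)\le\nu_A(F)$ and $\|T\|\ge1-2\varepsilon$. If $X$ is separable, we obtain such an operator by density, as before.

In general, taking the weak\* limit in $Y^{**}$ gives an operator $T:X\to Y^{**}$ satisfying both inequalities. If $P:Y^{**}\to Y$ is a norm-one projection, then $PT$ satisfies them too.

Finally, define $S:Y^*\to X^*$ by $(Sy^*)(x)=(Tx)(y^*)$. Then $\|S\|=\|T\|$ and $\|A^*+tS\|=\|A+tT\|$. Therefore $(1-2\varepsilon)n_{A^*}\le\nu_{A^*}(S)\le\nu_A(F)$. ∎

## 4. Some hypothesis on $X$ is necessary

The hypothesis of Theorem 1 was used only to pass from $E$ to $X$. It cannot be dropped.

**Theorem 5.** *For every $0<\varepsilon\le1/2$ there is a real Banach space $X_\varepsilon$ with $n_L(X_\varepsilon)\le2\varepsilon$ and $n(X_\varepsilon)\ge1/14$.*

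We renorm a space of Johnson and Lindenstrauss [JL]. The upper bound uses the Lipschitz lifting of Aharoni and Lindenstrauss [AL], and the lower bound uses Whitley's countability argument [W]. Both are proved below.

### The space

Let $\Gamma=\mathbb R$ and identify $\mathbb N$ with $\mathbb Q$. For $\gamma\in\Gamma$, let $A_\gamma$ and $B_\gamma$ be the ranges of a strictly increasing and a strictly decreasing sequence of rationals converging to $\gamma$. Any two of these sets have finite intersection, and $A_\gamma\cap B_\gamma=\emptyset$. For $z\in\mathbb C$ put
$$u_\gamma(z)=(\operatorname{Re}z)\,1_{A_\gamma}+(\operatorname{Im}z)\,1_{B_\gamma},\qquad\text{so that } \|u_\gamma(z)\|_\infty\le|z|.$$
Let $Z$ be the closed span of $c_0$ and these vectors in real $\ell_\infty$. For $x\in Z$ put
$$q_\gamma(x)=\lim_{n\in A_\gamma}x_n+i\lim_{n\in B_\gamma}x_n,\qquad Qx=(q_\gamma(x))_{\gamma\in\Gamma}.$$
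By density, these limits exist and $Qx$ lies in the complex space $c_0(\Gamma)$. In particular, $Qx$ has countable support. Also $\|Qx\|_\infty\le\sqrt2\|x\|_\infty$.

For $y\in c_0(\Gamma)$ let $d(y)=\sup_{\alpha,\beta}|y_\alpha-y_\beta|$, so that $\|y\|_\infty\le d(y)\le2\|y\|_\infty$. Let $X_\varepsilon$ be $Z$ with the equivalent norm
$$\|x\|=\max\{\varepsilon\|x\|_\infty,\ d(Qx)\}.$$

### Proof that $n_L(X_\varepsilon)\le2\varepsilon$

For $y\in c_0(\Gamma)$ define $\sigma(y)\in\ell_\infty$ coordinatewise by
$$\sigma(y)=\sup_\gamma u_\gamma(y_\gamma)+\inf_\gamma u_\gamma(y_\gamma).$$
The map $\sigma$ is 2-Lipschitz for the supremum norms. If $y$ has finite support, then $\sigma(y)$ differs from $\sum_\gamma u_\gamma(y_\gamma)$ in only finitely many coordinates, so $\sigma(y)\in Z$ and $Q\sigma(y)=y$. By continuity, these two conclusions hold for all $y$.

Let $F(x)=\sigma(iQx)$. Then $F(0)=0$, and each increment $\Delta=F(a+v)-F(a)$ satisfies
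$$Q\Delta=iQv,\qquad \|\Delta\|_\infty\le2\|v\|.$$
Hence $\|\Delta\|\le\|v\|$, with equality for $v=1_{A_\gamma}$, so $\|F\|_L=1$. The same two relations give, for $t>0$,
$$\|I\pm tF\|_L\le\max\{1+2\varepsilon t,\ \sqrt{1+t^2}\}.$$
Lemma 2, with $t\to0$, yields $w(F)\le2\varepsilon$.

### Proof that $n(X_\varepsilon)\ge1/14$

Let $T$ be a bounded linear operator on $X_\varepsilon$, and write $w=w(T)$. We first prove three estimates.

**(a)** *For all $x$, $\ \varepsilon\|Tx\|_\infty\le w\|x\|$.*

Let $\|x\|\le1$ and $n\in\mathbb N$. Changing the $n$th coordinate of $x$ to $\pm1/\varepsilon$ gives unit vectors $x^\pm$, normed by $\pm\varepsilon$ times the $n$th coordinate functional. So $\varepsilon|(Tx^\pm)_n|\le w$. Since $x$ is a convex combination of $x^+$ and $x^-$, (a) follows.

**(b)** *For all but countably many $\gamma$, we have $\|Tu_\gamma(z)\|_\infty\le w|z|$ for every $z\in\mathbb C$.*

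Fix $n$. On $c_0$ we have $\|x\|=\varepsilon\|x\|_\infty$. So by (a) there are scalars $b_j$ with $\sum_j|b_j|\le w$ such that the bounded functional
$$\psi(x)=(Tx)_n-\sum_jb_jx_j$$
vanishes on $c_0$. Any finitely many of the sets $A_\gamma,B_\gamma$ become disjoint after finitely many points are removed. Hence $\sum_\gamma(|\psi(1_{A_\gamma})|+|\psi(1_{B_\gamma})|)$ is at most the norm of $\psi$ on $(Z,\|\cdot\|_\infty)$.

For $\gamma$ outside a countable set we therefore have $\psi(u_\gamma(z))=0$ for all $z$, and so $|(Tu_\gamma(z))_n|\le w|z|$. Taking the union of the exceptional sets over $n$ proves (b).

**(c)** *Let $f=q_\alpha-q_\gamma$ with $\alpha\ne\gamma$. If $f(x)=0$, then $|f(Tx)|\le2w\|x\|$.*

Assume $\|x\|\le1$. Let $|\theta|=1$ and $p=u_\alpha(\theta)-u_\gamma(\theta)$. All coordinates of $Q(p\pm x)$ lie in the closed disc of radius 1 about $\pm q_\alpha(x)$. Also $\varepsilon\|p\pm x\|_\infty\le2\varepsilon+1\le2$. Hence $\|p\pm x\|\le2$.

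The functional $\varphi=\operatorname{Re}(\bar\theta f)$ has norm at most 1, and $\varphi(p\pm x)=2$. So it norms both vectors, and $|\varphi(Tp\pm Tx)|\le2w$. Thus $|\varphi(Tx)|\le2w$ for every $\theta$, which proves (c).

To finish, let $\|x\|\le1$ and $\alpha\in\Gamma$. Since $\Gamma$ is uncountable, there is $\gamma\ne\alpha$ satisfying (b) with $q_\gamma(x)=q_\gamma(Tx)=0$. Put $f=q_\alpha-q_\gamma$ and $u=u_\gamma(q_\alpha(x))$. Then $\|u\|\le1$ and $f(x+u)=0$, and (b) gives $\|Tu\|_\infty\le w$. By (c),
$$|q_\alpha(Tx)|=|f(Tx)|\le|f(T(x+u))|+|f(Tu)|\le4w+2\sqrt2\,w\le7w.$$
Hence $d(QTx)\le14w$. Together with (a), this gives $\|T\|\le14\,w(T)$ and completes the proof of Theorem 5. ∎

## References

[AL] I. Aharoni and J. Lindenstrauss, *Uniform equivalence between Banach spaces*, Bull. Amer. Math. Soc. 84 (1978), 281–283.

[CHJ] G. Choi, M. Han and M. Jung, *The numerical index with respect to a Lipschitz map*, arXiv:2611.20406 (2026).

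[GK] G. Godefroy and N. J. Kalton, *Lipschitz-free Banach spaces*, Studia Math. 159 (2003), 121–141.

[J] M. Johanis, *Approximation of Lipschitz mappings*, Serdica Math. J. 29 (2003), 301–308.

[JL] W. B. Johnson and J. Lindenstrauss, *Some remarks on weakly compactly generated Banach spaces*, Israel J. Math. 17 (1974), 219–230.

[KMMPQ] V. Kadets, M. Martín, J. Merí, A. Pérez and A. Quero, *On the numerical index with respect to an operator*, Dissertationes Math. 547 (2020); arXiv:1905.12257.

[Li] J. Lindenstrauss, *On nonlinear projections in Banach spaces*, Michigan Math. J. 11 (1964), 263–287.

[Lu] G. Lumer, *Semi-inner-product spaces*, Trans. Amer. Math. Soc. 100 (1961), 29–43.

[PH] A. Pérez-Hernández, *Lipschitz vs linear numerical index in certain Banach spaces*, arXiv:2507.18208 (2025).

[W] R. Whitley, *Projecting $m$ onto $c_0$*, Amer. Math. Monthly 73 (1966), 285–286.

[WHT] R. Wang, X. Huang and D. Tan, *On the numerical radius of Lipschitz operators in Banach spaces*, J. Math. Anal. Appl. 411 (2014), 1–18; arXiv:1211.5753.
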